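\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}

\title[Torus quotients and Calabi--Yau manifolds]{When is a torus quotient without fixed points in codimension two resolved by a Calabi--Yau manifold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the quotients of complex tori by finite groups acting freely in codimension two that admit a crepant resolution. In particular, no such quotient of dimension greater than three is resolved by a Calabi--Yau manifold, which settles a problem of Gachet.
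\end{abstract}

\maketitle

\section{Introduction}

Resolving the quotient of a complex torus $A$ by a finite group $G$ is a classical way to construct manifolds with trivial canonical bundle. In the Kummer construction and most of its relatives, some element of $G$ fixes a subset of codimension two. We say that $G$ acts \emph{freely in codimension two} if the fixed-point sets of all nontrivial elements have codimension at least three. Two examples of this kind are well known \cite{Be,RY}. Put $\omega=e^{2\pi i/3}$ and $\zeta=e^{2\pi i/7}$. The first example is the quotient $Y_3$ of $A_3=(\C/\Z[\omega])^3$ by the scalar $\omega$. The second is the quotient $Y_7$ of $A_7=\C^3/\Z[\zeta]$ by multiplication with $\zeta$, where $\Z[\zeta]$ is embedded by $\zeta\mapsto(\zeta,\zeta^2,\zeta^4)$. Both are resolved by \emph{Calabi--Yau manifolds}. By this we mean simply connected projective manifolds with trivial canonical bundle and without nonzero holomorphic $p$-forms for $0<p<\dim X$.

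Oguiso proved that there are no further examples in dimension three \cite{Og}; see \cite{OS} for threefolds that are not simply connected. Gachet took up the problem in higher dimensions \cite{Ga}. She showed that there is no example of dimension four, and none in any dimension if the action is free in codimension three. She also showed that the abelian variety in any example is isogenous to a power of one of two elliptic curves. Whether examples of dimension greater than four exist was left open there, the expected answer being no. To our knowledge it has remained open. We answer the question by describing all quotients that have a crepant resolution.

\begin{thmA}
Let $G$ be a finite group of automorphisms of a complex torus $A$ that acts freely in codimension two. Then $A/G$ admits a crepant resolution if and only if it is the quotient of a product
\[
B\times Y_{p_1}\times\cdots\times Y_{p_k},\qquad k\geq0,\quad p_j\in\{3,7\},
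\]
by a free holomorphic action of a finite group, where $B$ is a complex torus or a point.
\end{thmA}

The plan of the proof comes from Lange's classification of the finite linear groups whose orbit space is a topological manifold \cite{La}. He passes to the normal spaces of the strata and finds that the minimal isotropy groups belong to a short list. He then shows that the exceptional ones, which are binary icosahedral, act in pairwise orthogonal subspaces, and proves by induction that the minimal groups generate everything. In our problem the exceptional groups are the isotropy groups of $Y_3$ and $Y_7$, which we call \emph{Oguiso groups}. Two new difficulties arise. Lange's proof of orthogonality needs rotation angles of at most $\pi/3$, and Oguiso groups have larger ones. Moreover, the problem is not local: $\C^4/\langle i\rangle$ has a crepant resolution, and the fixed-point sets of two Oguiso groups need not meet. The argument has four steps.

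In the \emph{first step} we use the fact that the isotropy groups are generated by junior elements \cite{IR,Ya}. Passing to normal spaces, we reduce the problem to dimensions at most six and list the junior elements that could lie outside Oguiso groups (Sections \ref{sec:junior} and \ref{sub:min}). The use of junior elements, the enumeration of their eigenvalues and the study of stabilizers of subtori go back to \cite{Ga}; see also \cite{KL}. We prove what we need of this. In the \emph{second step} we obtain the orthogonal splitting inside isotropy groups of odd order (Section \ref{sub:local}). In the \emph{third step} we count fixed points on the torus to remove the remaining junior elements and all isotropy groups of even order (Section \ref{sub:count}). In the \emph{fourth step} we multiply elements of two Oguiso groups that are not orthogonal and produce an isolated fixed point with an impossible isotropy group (Section \ref{sub:global}).

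Gachet's problem is the simply connected case of the theorem.

\begin{corB}
Let $A$ and $G$ be as in Theorem A. Suppose that $A/G$ has a simply connected resolution $X$ with trivial canonical bundle. Then $A/G$ is a product of copies of $Y_3$ and $Y_7$. If $X$ is a Calabi--Yau manifold, then $\dim X=3$ and $A/G$ is $Y_3$ or $Y_7$.
\end{corB}

The interest in these quotients comes from the second Chern class. On a Calabi--Yau manifold it is nonnegative on nef divisors \cite{Mi}, and its vanishing on a nef and big divisor leads to a torus quotient \cite{SW,GKP}. This does happen on the resolutions of $Y_3$ and $Y_7$. It does not happen in any higher dimension.

\begin{corC}
Let $X$ be a Calabi--Yau manifold of dimension $n\geq4$. Then $c_2(X)\cdot D^{n-2}>0$ for every nef and big divisor $D$ on $X$.
\end{corC}

\section{Preliminaries}

\subsection{Finite groups acting on tori}\label{sub:tori}
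Let $A=V/\Lambda$ be a complex torus of dimension $n$ and let $G$ be a finite group of automorphisms of $A$. Dividing $A$ by the translations in $G$ changes neither $A/G$ nor the isotropy groups. We therefore assume that $G$ contains no nontrivial translation. We identify $G$ with the group of its linear parts, which is unitary for a suitable inner product on $V$. Eigenvalues and traces refer to the linear part, whereas \emph{fixed points always refer to the affine action on $A$}. For instance, $-1\in G$ means that $G$ contains an element with linear part $-\mathrm{id}_V$. We write $\Gamma$ for the group of all lifts of elements of $G$ to $V$. Its translation subgroup is $\Lambda$, and it has the same isotropy groups as $G$.

The \emph{support} of $g\in G$ is $W_g=(1-g)V$, the orthogonal complement of the eigenspace for the eigenvalue $1$. We say that $g$ has \emph{type} $\frac1m(a_1,\ldots,a_k)$ if its eigenvalues on $W_g$ are the numbers $e^{2\pi ia_j/m}$. A complex subspace of $V$ is \emph{rational} if it is spanned over $\R$ by lattice vectors. Sums of supports are rational, and so are their orthogonal complements.

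Let $W$ be a rational $g$-invariant subspace. The characteristic polynomial of $g$ on $W\oplus\overline W$ is a product of cyclotomic polynomials $\Phi_m$. We call $g$ \emph{pure of order $m$ on $W$} if all its eigenvalues on $W$ have order $m$. In this case $\varphi(m)$ divides $2\dim W$, and all primitive $m$-th roots of unity occur equally often in $W\oplus\overline W$. When $W=V$ we simply call $g$ pure.

If $1$ is not an eigenvalue of $g$, then the number of its fixed points is
\begin{equation}\label{eq:fix}
|\det(1-g)|^2 .
\end{equation}
For a pure element of order $m>1$ this equals $\Phi_m(1)^{2n/\varphi(m)}$. In particular, $-1$ has $4^n$ fixed points, and a pure element whose order is not a prime power has exactly one.

\subsection{Crepant resolutions}
The \emph{age} of an element of type $\frac1m(a_1,\ldots,a_k)$, with $0<a_j<m$, is $\frac1m\sum a_j$. Elements of age one are called \emph{junior}. They have determinant one. The following result is due to Yamagishi \cite{Ya} and builds on work of Ito and Reid \cite{IR}. We include the argument because we need it for analytic neighborhoods.

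\begin{lem}\label{lem:yam}
Let $H$ be a finite unitary group without complex reflections, and let $U$ be a ball around the origin. If $U/H$ has a crepant resolution, then $H$ is generated by junior elements.
\end{lem}
\begin{proof}
Let $X\to U/H$ be a crepant resolution and let $Z$ be the normalization of the main component of $X\times_{U/H}U$. Resolving quotient singularities does not change the fundamental group \cite[Thm.~7.8]{Ko}, so $X$ is simply connected. By purity of the branch locus, the Galois group $H$ of $Z\to X$ is generated by the inertia groups of the prime divisors of $Z$.

Let $F$ be a prime divisor whose inertia group has order $r>1$. Let $g$ be the generator that acts on the normal direction of $F$ by $e^{2\pi i/r}$. Choose linear coordinates with $x_j\circ g=e^{2\pi ia_j/r}x_j$ and $0\leq a_j<r$. Then $\ord_Fx_j\equiv a_j\pmod r$, so $\ord_Fx_j\geq a_j$. By crepancy, the pullback of $dx_1\wedge\cdots\wedge dx_n$ vanishes to order exactly $r-1$ along $F$. The action of $g$ on this form gives $\sum a_j\equiv0\pmod r$. The form $\bigwedge dx_j/x_j$ has at most a simple pole along $F$, which gives $\sum\ord_Fx_j\leq r$. Hence $\sum a_j=r$.
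\end{proof}

\begin{dfn}
The action of $G$ on $A$ is \emph{admissible} if it is free in codimension two and every isotropy group is generated by junior elements.
\end{dfn}

The only if direction of Theorem A will use the resolution only through admissibility.

\subsection{Oguiso groups}
An \emph{Oguiso group of $G$} is a subgroup that has a fixed point and is generated by an element of type $\frac13(1,1,1)$ or $\frac17(1,2,4)$. Its nontrivial elements are called \emph{special}. They share a three-dimensional support, which we call the support of the group. No special element has both $\omega$ and $\omega^2$ as eigenvalues. An Oguiso group of order three contains one junior element and is determined by its support. One of order seven contains three junior elements.

\begin{lem}\label{lem:og}
Let $C$ be an Oguiso group of order $p$ with support $W$, and let $\pi$ be the orthogonal projection onto $W$.
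\begin{enumerate}
\item The sum of $c-c^{-1}$ over the junior elements $c\in C$ equals $i\sqrt p\,\pi$.
\item If $L\subset W$ is a $C$-invariant lattice, then $(W/L)/C\cong Y_p$.
\item Let $p=7$. An element of $G$ that commutes with $C$ acts on $W$ as $\pm c$ for some $c\in C$. An Oguiso group $C'\neq C$ that commutes with $C$ has support orthogonal to $W$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) is the evaluation of the quadratic Gauss sum. For (2), the rings $\Z[\omega]$ and $\Z[\zeta]$ are principal. So $L$ is free of rank three or one, respectively, and the eigenvalues of a junior generator determine the complex structure.

In (3), the rational span of $\Lambda\cap W$ is one-dimensional over $\Q(\zeta)$, and the roots of unity in this field are the numbers $\pm\zeta^a$. Thus $C'$ acts on $W$ through $C$. If it acts nontrivially, its support is $W$ and $C'=C$.
\end{proof}

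\section{Junior elements on a torus}\label{sec:junior}

Rationality of the characteristic polynomial leaves little room for elements of age one. We put $\eta=e^{\pi i/3}$.

\begin{lem}\label{lem:six}
The support of a junior element $g\in G$ has dimension at most six. If the dimension is six, then $g$ acts on its support as the scalar $\eta$.
\end{lem}
\begin{proof}
For $m\geq2$ let $\alpha(m)$ be the mean of $a/m$ over the integers $0<a\leq m/2$ prime to $m$. The eigenspaces of $g$ whose eigenvalues have order $m$ span a rational subspace. If it has dimension $k$, it contributes at least $k\alpha(m)$ to the age. Equality requires that none of these eigenvalues lies in the open lower half-plane.

We have $\alpha(2)=\frac12$. If $4\mid m$, the symmetry $a\mapsto m/2-a$ gives $\alpha(m)=\frac14$. For odd $m\geq3$, M\"obius inversion gives
\[
\sum_{\substack{0<a<m/2\\(a,m)=1}}a=\sum_{d\mid m}\mu(d)\,d\,\frac{(m/d)^2-1}{8}=\frac18\Bigl(m\varphi(m)-\prod_{p\mid m}(1-p)\Bigr).
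\]
Hence $|\alpha(m)-\frac14|\leq\frac1{4m}$, and $\alpha(2m)=\frac12-\alpha(m)$ satisfies the same estimate. It follows that $\alpha\geq\frac16$, with equality only for $\alpha(6)$.
\end{proof}

\begin{lem}\label{lem:pure}
Let $3\leq n\leq5$ and let $g$ be junior and pure of order $m$.
\begin{enumerate}
\item If $m$ is odd, then $g$ has type $\frac13(1,1,1)$, $\frac17(1,2,4)$ or $\frac1{15}(1,2,4,8)$.
\item If $m$ is even, then $n=4$. If in addition $\varphi(m)\leq2$, then $g$ is the scalar $i$. If $m$ is a power of two, then $g$ has type $\frac14(1,1,1,1)$, $\frac18(1,1,3,3)$ or $\frac1{16}(1,3,5,7)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\varphi(m)$ divides $2n$, the pair $(n,m)$ is one of
\[
(3,3),\ (3,7),\ (3,9),\ (4,3),\ (4,5),\ (4,15),\ (5,3),\ (5,11).
\]
The condition $n\alpha(m)\leq1$ leaves $(3,3)$, $(3,7)$, $(3,9)$ and $(4,15)$. In these cases the exponents arise from $(1,1,1)$, $(1,2,3)$, $(1,2,4)$ and $(1,2,4,7)$, respectively, by replacing some entries $a$ with $m-a$. The sum $m$ is reached only by the three stated types.

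(2) A power of $g$ is $-1$ and $\det g=1$, so $n=4$. Four exponents prime to $m$ cannot add up to $m$ if $m=2$ or $m=6$. If $4\mid m$, then $n\alpha(m)=1$, so all eigenvalues lie in the upper half-plane. This determines the type for $m=4,8,16$, and larger powers of two have $\varphi(m)>8$.
\end{proof}

\section{When does a torus quotient admit a crepant resolution?}

We first prove the if direction of Theorem A. Write the product as $Z=A'/G'$, where $A'=B\times\prod A_{p_j}$ and $G'$ is the product of the cyclic groups acting on the factors. The equivariant Hilbert scheme $X_p$ of $A_p$ is a crepant resolution of $Y_p$ \cite{BKR}. So $B\times\prod X_{p_j}$ is a crepant resolution of $Z$.

An automorphism of $Z$ lifts to the universal cover of the smooth locus, which is the complement of a subset of codimension at least three in a vector space. The lift extends by Hartogs' theorem and normalizes the covering group, hence also its lattice of translations. It therefore induces an affine automorphism of $A'$ that normalizes $G'$. This automorphism permutes the Oguiso groups of $G'$ and preserves their common fixed subspace. Thus it is a product of isomorphisms between the factors, and it acts on $B\times\prod X_{p_j}$. A free action on $Z$ lifts to a free action on this resolution, and the quotient is the required crepant resolution.

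The only if direction rests on the following statement.

\begin{prp}\label{prp:main}
Suppose that the action of $G$ on $A$ is admissible. Then every junior element with a fixed point is special, and distinct Oguiso groups of $G$ have orthogonal supports.
\end{prp}

We prove it by induction on $n$ in Sections \ref{sub:min}--\ref{sub:global}. For $n\leq2$ the action is free and there is nothing to show.

\subsection{Normal spaces and minimal subgroups}\label{sub:min}
Let $W$ be a sum of supports and put
\[
\Gamma_W=\{\gamma\in\Gamma\mid \gamma v-v\in W\text{ for all }v\in V\}.
\]
This group acts on $V=W\oplus W^\perp$ through the first summand only. It contains every element of $\Gamma$ that fixes a point of $V$ and has support in $W$. Its translation subgroup is the lattice $\Lambda\cap W$ in $W$.

\begin{lem}\label{lem:restrict}
The action of $\Gamma_W/(\Lambda\cap W)$ on $W/(\Lambda\cap W)$ is admissible.
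\end{lem}
\begin{proof}
Let $w\in W$. An element of $\Gamma$ that fixes a general point of $w+W^\perp$ fixes this affine subspace pointwise. So the isotropy group of $w$ in $\Gamma_W$ is an isotropy group of $\Gamma$.
\end{proof}

The support of a junior element has dimension at most six by Lemma \ref{lem:six}, and so does the sum of the supports of two Oguiso groups. For $n\geq7$ the proposition thus follows from Lemma \ref{lem:restrict} and the induction hypothesis. \emph{Until the end of Section \ref{sub:global} we assume that $3\leq n\leq6$, that the action is admissible, and that Proposition \ref{prp:main} holds in lower dimensions.} The next lemma shows that the minimal isotropy groups along strata of positive dimension are Oguiso groups.

\begin{lem}\label{lem:ind}
\begin{enumerate}
\item A nontrivial element that has a fixed point and the eigenvalue $1$ is special. In particular, an isotropy group that does not contain $-1$ has odd order.
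\item The supports of two distinct Oguiso groups span $V$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\dim W\leq5$, then $W$ does not contain two orthogonal three-dimensional subspaces. If moreover $W\neq V$, the induction hypothesis shows that the action in Lemma \ref{lem:restrict} has at most one Oguiso group, and that this group is its only possible nontrivial isotropy group. Apply this to the support of the element in (1) and to the sum of the two supports in (2).
\end{proof}

\begin{lem}\label{lem:list}
Let $g$ be a junior element with a fixed point. If $g$ is not special, then one of the following holds.
\begin{enumerate}
\item[(a)] $n=4$ and $g$ has type $\frac1{15}(1,2,4,8)$.
\item[(b)] $n=4$ and $g$ is pure of even order.
\item[(c)] $n=4$ and $g$ acts as $\eta$ on the support of an Oguiso group and as $-1$ on its orthogonal complement.
\item[(d)] $n=6$ and $g=\eta$.
\end{enumerate}
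In the cases (b), (c) and (d), some power of $g$ is $-1$.
\end{lem}
\begin{proof}
We have $W_g=V$ by Lemma \ref{lem:ind}. In view of Lemmas \ref{lem:six} and \ref{lem:pure} we may assume that $n\leq5$ and that $g$ is not pure. Then some nontrivial power of $g$ has the eigenvalue $1$, so it generates an Oguiso group $C$ with support $W\neq V$. A second Oguiso group in $\langle g\rangle$ would have the other order. It would be orthogonal to $C$ by Lemma \ref{lem:og}(3), which is impossible for $n\leq5$. So every power of $g$ has support $0$, $W$ or $V$. Consequently $g$ is pure on $W$ and on $W^\perp$.

The age of $g|_W$ is less than one. If $|C|=7$, then $g|_W=\pm c$ with $1\neq c\in C$, and this has age $1$, $\frac32$ or $2$. Hence $|C|=3$, and the order $m$ of $g|_W$ is $3$, $6$, $9$ or $18$. Moreover, $g^{m/3}$ is scalar on $W$. For $m=9,18$ the eigenvalues on $W$ are therefore of the form $\lambda,\omega\lambda,\omega^2\lambda$, and the age exceeds one. For $m=3,6$ the map $g|_W$ is scalar, and only $\eta$ has age less than one.

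Now the support of $g^6$ has dimension at most two, so $g^6=1$. The eigenvalues on $W^\perp$ are one or two sixth roots of unity of the same order, with total age $\frac12$. This forces (c).
\end{proof}

\subsection{Orthogonal splitting at a point}\label{sub:local}
We will use a theorem of N.~It\^o \cite{It}, see \cite[Thm.~14.6]{Is}. If a finite solvable complex linear group of degree $n$ has a non-normal Sylow $p$-subgroup, then $n\geq p-1$, and equality is possible only if $n$ is a power of two. So in degree at most six, the Sylow $7$-subgroup of a solvable group is normal.

Let $C$ be an Oguiso group of order seven with support $W$, and let $P<G$ be a $7$-group containing $C$. By Minkowski's bound for $\mathrm{GL}_{12}(\Q)$ we have $|P|\leq49$, so $P$ is abelian. By Lemma \ref{lem:og}(3) we have $P=C\times C'$, where $C'$ acts trivially on $W$. Either $C'$ is trivial, or $n=6$ and $C'$ has order seven and support $W^\perp$.

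\begin{lem}\label{lem:seven}
Let $C<L<G$ and let $P$ be a Sylow $7$-subgroup of $L$ containing $C$. Suppose that $N_L(P)$ preserves $W$ and that all $3$-elements of $N_L(P)$ have fixed points. Then $P$ is central in $L$. In particular, every other Oguiso group in $L$ has support orthogonal to $W$.
\end{lem}
\begin{proof}
The group $N_L(P)$ normalizes $C$ and $C'$. A generator of either group has three distinct eigenvalues on its support. Conjugation preserves this set, so it induces automorphisms of order one or three.

Suppose that $N_L(P)$ does not centralize $P$. Then it contains a $3$-element $x$ that cyclically permutes three eigenlines spanning $W$ or $W^\perp$. On that subspace $x^3$ acts as a root of unity in $\Q(\zeta)$, hence trivially. So $1$, $\omega$ and $\omega^2$ are eigenvalues of $x$. Since $x$ has a fixed point, this contradicts Lemma \ref{lem:ind}(1).

By Burnside's transfer theorem, $L$ has a normal $7$-complement. For each prime $q$, the group $P$ normalizes a Sylow $q$-subgroup $Q$ of this complement. By It\^o's theorem $P$ is normal in $QP$, so it centralizes $Q$. Thus $P$ is central. The last claim follows from Lemma \ref{lem:og}(3).
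\end{proof}

The junior generator of an Oguiso group of order three is $1+(\omega-1)\pi$, where $\pi$ is the projection onto the support. Given two orthogonal projections, $V$ is an orthogonal sum of subspaces of dimension at most two that are invariant under both. This is Jordan's decomposition by principal angles.

\begin{lem}\label{lem:odd}
Distinct Oguiso groups in an isotropy group $H$ of odd order have orthogonal supports.
\end{lem}
\begin{proof}
Suppose that one of them, $C$, has order seven. Let $P$ be a Sylow subgroup of $H$ containing it. At most two subgroups of $P$ have three-dimensional support. The group $N_H(P)$ has odd order, so it normalizes each of them, and Lemma \ref{lem:seven} applies.

Otherwise let $g$ and $h$ be the junior generators. The irreducible constituents of $\langle g,h\rangle$ have degree at most two, and the group has odd order, so it is abelian. If the two supports intersect nontrivially, then $gh^{-1}$ has the eigenvalues $1$, $\omega$ and $\omega^2$. This contradicts Lemma \ref{lem:ind}(1).
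\end{proof}

\subsection{Counting fixed points}\label{sub:count}
We now exclude the four cases of Lemma \ref{lem:list}.

\begin{lem}\label{lem:fifteen}
Case (a) does not occur.
\end{lem}
\begin{proof}
Such an element $g$ has a unique fixed point $o$. The element $s=g^3$ is pure of order five and has four distinct eigenvalues. Its centralizer in $G$ is therefore abelian. It contains $g$, so it fixes $o$. By \eqref{eq:fix}, $s$ has $25$ fixed points. Let $H$ be the isotropy group of one of them, $y\neq o$.

If $-1\in H$, then $-s$ fixes both $y$ and $o$, although it is pure of order ten. So $H$ has odd order. By Lemma \ref{lem:odd} it contains at most one Oguiso group. Such a group would be normal in $H$, and the complement of its support would be a rational $s$-invariant line. This is impossible because $\varphi(5)=4$.

By Lemma \ref{lem:ind}(1), $H$ acts freely on $V\setminus\{0\}$. Its Sylow subgroups are then cyclic, with pure generators, so $|H|$ divides $15$. Thus $H$ is cyclic and fixes $o$ as well as $y$. But by Lemma \ref{lem:list} a junior element of $H$ has order $15$, and it has only one fixed point.
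\end{proof}

Suppose that $-1\in G$. It has a fixed point, so its determinant is one and $n\in\{4,6\}$. If $u\in G$ does not have the eigenvalue $-1$, then $-u$ has a fixed point, and hence so does $u^2$. In particular, \emph{all elements of odd order have fixed points}.

\begin{lem}\label{lem:four}
If $n=4$, then $-1\notin G$.
\end{lem}
\begin{proof}
Assume that $-1\in G$. We show that its $256$ fixed points cannot all have admissible isotropy groups.

\emph{Suppose that $G$ has an Oguiso group $C$.} We claim that it has no other. If some Oguiso group has order seven, this follows from Lemma \ref{lem:seven} with $L=G$. Otherwise, let $g$ and $h$ be the junior generators of two distinct Oguiso groups. Their supports meet in a plane $U$, on which $gh^{-1}$ is trivial. On $U^\perp$ the two supports are distinct lines. If $t<1$ is the squared cosine of their angle, then $gh^{-1}|_{U^\perp}$ has determinant one and trace $3t-1\in[-1,2)$. So its eigenvalues differ from $\pm1$. Then $(gh^{-1})^2$ has a fixed point and a two-dimensional support, a contradiction.

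Hence the support of $C$ is $G$-invariant, and so is the rational line orthogonal to it. By Lemma \ref{lem:pure}(2) the only possible junior element of kind (b) is $i$, which has $16$ fixed points. There is at most one element of kind (c), and it has $4$ fixed points. Every fixed point of $-1$ must be fixed by one of these two elements, because $-1\notin C$. This is impossible.

\emph{Suppose that $G$ has no Oguiso group.} Then all junior elements with fixed points are of kind (b), so every nontrivial isotropy group contains $-1$. Let $s\in G$ have odd prime order. It has a fixed point, so it is pure by Lemma \ref{lem:ind}(1), and it has more than one fixed point. All of these are fixed by $-s$, which has only one. This contradiction shows that $G$ is a $2$-group.

In particular, $G$ is monomial in some basis. A monomial $2$-element that is not diagonal has a pair of eigenvalues $\pm\lambda$. The three types in Lemma \ref{lem:pure}(2) have no such pair, so the junior elements with fixed points are diagonal. There are at most $1$, $6$ and $24$ of them of order $4$, $8$ and $16$. Each has $16$, $4$ and $2$ fixed points, respectively. Together they fix at most $88<256$ points.
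\end{proof}

In dimension six we first determine the possible angles between two supports.

\begin{lem}\label{lem:angles}
If $n=6$, then $G$ has at most $14$ Oguiso groups of order three.
\end{lem}
\begin{proof}
Let $g$ and $h$ be the junior generators of two of them, and let $\pi_g$ and $\pi_h$ be the projections onto their supports. The supports are complementary by Lemma \ref{lem:ind}(2). So $V$ is an orthogonal sum of three invariant planes, each spanned by a line in $W_g$ and a line in $W_h$. Let $t_1,t_2,t_3\in[0,1)$ be the squared cosines of the angles between these lines. On the $j$-th plane we have $gh=\omega u_j$, where $u_j\in\mathrm{SU}_2$ has finite order and trace $2-3t_j$.

The operator $(g-g^2)(h-h^2)=-3\pi_g\pi_h$ preserves $\Lambda$. Hence the multiset $\{t_1,t_2,t_3\}$ is stable under Galois conjugation. So $\tr u_j$ has degree at most three over $\Q$, and all its conjugates exceed $-1$. Among the orders $m$ with $\varphi(m)\leq6$, only $1$, $4$, $6$ and $10$ satisfy the latter condition. The corresponding orders of $u_j^3$ are $1$, $4$, $2$ and $10$.

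A vector $v$ with $ghv=v$ satisfies $(1-h)v=(1-g^{-1})v\in W_g\cap W_h$, so it is zero. Therefore $gh$ has a fixed point. All powers of $(gh)^3$ have supports of even dimension, so none of them is special. By Lemma \ref{lem:ind}(1) the three elements $u_j^3$ have the same order. This order is not ten, because the two conjugate values of $t_j$ belonging to it occur equally often. We conclude that $t_1=t_2=t_3=t\in\{0,\frac13,\frac23\}$.

The Hermitian involutions $v_g=2\pi_g-1$ and $v_h=2\pi_h-1$ thus satisfy
\[
v_gv_h+v_hv_g=2(2t-1)\,\mathrm{id}_V .
\]
Let $E$ be the real span of all the $v_g$, with the inner product $\langle v,v'\rangle=\frac16\tr(vv')$. By bilinearity, $vv'+v'v=2\langle v,v'\rangle\,\mathrm{id}_V$ on $E$. Four orthonormal vectors would make $\C^6$ a module over the Clifford algebra $M_4(\C)$. Hence $\dim E\leq3$.

The $v_g$ are unit vectors with pairwise inner products at most $\frac13$. The spherical caps of radius $\pi/6$ around them are therefore disjoint. Each such cap covers more than $\frac1{15}$ of the two-sphere.
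\end{proof}

\begin{lem}\label{lem:sixcase}
If $n=6$, then $-1\notin G$.
\end{lem}
\begin{proof}
Assume that $-1\in G$. By Lemma \ref{lem:list} the only junior element with a fixed point that may fail to be special is $\eta$, and it fixes one point. If $c$ generates an Oguiso group $C$, the common fixed points of $-1$ and $C$ are the fixed points of $-c$. There are $64$ of them by \eqref{eq:fix}.

Suppose that $|C|=7$, with support $W$. By Lemma \ref{lem:seven} the centralizer of $C$ has a unique Sylow $7$-subgroup $P$. If $P\neq C$, then $P$ contains a pure element $u$ of order seven, and $-u$ has a single fixed point. So we can choose a fixed point of $-c$ whose isotropy group $H$ does not contain $\eta$ and meets $P$ only in $C$.

Every $7$-subgroup containing $C$ is abelian and hence lies in $P$. Thus $C$ is a Sylow subgroup of $H$. By Lemma \ref{lem:seven} all other Oguiso groups in $H$ act trivially on $W$. Since $H$ is generated by special elements, it acts on $W$ through $C$. This contradicts $-1\in H$.

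So all Oguiso groups have order three. By Lemma \ref{lem:angles}, at most $14\cdot64+1$ of the $4096$ fixed points of $-1$ are fixed by a junior element. This contradicts admissibility.
\end{proof}

Lemmas \ref{lem:list}, \ref{lem:fifteen}, \ref{lem:four} and \ref{lem:sixcase} prove the first claim of Proposition \ref{prp:main}. They also show that all isotropy groups have odd order. By Lemma \ref{lem:odd} we obtain:
\begin{equation}\label{eq:local}
\textit{every isotropy group is a product of Oguiso groups with orthogonal supports.}
\end{equation}

\subsection{Orthogonal splitting on the torus}\label{sub:global}
Let $C_1\neq C_2$ be Oguiso groups of orders $p_1$ and $p_2$, with supports $W_1$ and $W_2$ and projections $\pi_1$ and $\pi_2$. They need not have a common fixed point. By Lemma \ref{lem:ind}(2) the space $U=W_1\cap W_2$ has dimension $6-n$.

\begin{lem}\label{lem:nsix}
We have $n=6$.
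\end{lem}
\begin{proof}
Suppose that $n=3$. Then one of the groups, say $C_1$, has order seven, and it is a Sylow subgroup of $G$. A $3$-element normalizing $C_1$ permutes its seven fixed points, so it fixes one of them. Lemma \ref{lem:seven} gives $W_2\perp W_1=V$, which is absurd.

Suppose that $n=4$ or $n=5$. By \eqref{eq:local} every element with a fixed point has the eigenvalue $1$. By \eqref{eq:fix} the same then holds for every element of $G$.

For $1\neq g\in C_j$ we have $(1-g)^{-1}=\frac12(1+iT_g)$ on $W_j$. Here $T_g$ is Hermitian, with the eigenvalue $\cot(\theta/2)$ on the eigenspace of $e^{i\theta}$. Let $Q_g$ be the compression of $T_g$ to $U$. Then $Q_{g^{-1}}=-Q_g$. The sum of the $Q_g$ over the junior elements of $C_j$ is a positive scalar $\beta_j$, namely $\cot\frac\pi3$ or $\cot\frac\pi7+\cot\frac{2\pi}7+\cot\frac{4\pi}7$.

Let $g\in C_1$ and $h\in C_2$ be nontrivial, and let $v\neq0$ satisfy $ghv=v$. The vector $w=(1-h)v=(1-g^{-1})v$ lies in $U$, and it is nonzero because $W_1+W_2=V$. We have
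\[
\pi_2v=\tfrac12(1+iT_h)w,\qquad \pi_1v=\tfrac12(1-iT_g)w .
\]
These two vectors have the same projection to $U$, so $(Q_g+Q_h)w=0$. Applying this to $g$ and to $g^{-1}$, we find $\det(Q_h\pm Q_g)=0$.

If $\dim U=1$, this gives $Q_g=0$ for all $g$, contrary to $\beta_1>0$. If $\dim U=2$, subtracting the two equations gives
\[
\tr Q_g\,\tr Q_h-\tr(Q_gQ_h)=0 .
\]
Summing over all junior $g$ and $h$, we get $2\beta_1\beta_2=0$, again a contradiction.
\end{proof}

\begin{lem}\label{lem:orth}
The supports $W_1$ and $W_2$ are orthogonal.
\end{lem}
\begin{proof}
Now $U=0$. So for nontrivial $g\in C_1$ and $h\in C_2$, the product $gh$ does not have the eigenvalue $1$. By \eqref{eq:fix} and \eqref{eq:local} it is a product of two special elements with orthogonal supports. If these have orders $q_1$ and $q_2$, then
\[
\operatorname{Re}\tr(gh)=-\frac3{q_1-1}-\frac3{q_2-1}.
\]
On the other hand, the mean of the nontrivial elements of $C_j$ is $1-\frac{p_j}{p_j-1}\pi_j$. So the mean of $\tr(gh)$ is
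\[
-\frac3{p_1-1}-\frac3{p_2-1}+\frac{p_1p_2}{(p_1-1)(p_2-1)}\tr(\pi_1\pi_2).
\]
Suppose that the supports are not orthogonal. Then $\tr(\pi_1\pi_2)>0$, so for some product $gh$ the pair $(q_1,q_2)$ contains more sevens than $(p_1,p_2)$. We treat the three cases in turn.

For $p_1=p_2=7$ this is impossible.

Let $p_1=3$ and $p_2=7$. Then $G$ has two Oguiso groups of order seven with orthogonal supports. By Lemma \ref{lem:og}(1) the scalar $i\sqrt7$ preserves $\Lambda$. By the same lemma, $i\sqrt3$ preserves $\Lambda\cap W_1$. So the irrational real scalar $\sqrt{21}$ preserves the lattice $\Lambda\cap W_1$, which is impossible.

Let $p_1=p_2=3$. Then $G$ has an Oguiso group of order seven. By the preceding case its support is orthogonal to $W_1+W_2=V$, which is impossible as well.
\end{proof}

This completes the proof of Proposition \ref{prp:main}.

\subsection{A free action on a product}
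The dimension $n$ is now arbitrary again.

\begin{proof}[Proof of Theorem A]
It remains to prove the only if direction. By Lemma \ref{lem:yam} the action is admissible. Let $C_1,\ldots,C_k$ be the Oguiso groups of $G$. By Proposition \ref{prp:main} their supports give an orthogonal decomposition
\[
V=V_0\oplus W_1\oplus\cdots\oplus W_k ,
\]
where $V_0$ is rational and $G$-invariant.

Let $\Gamma_j<\Gamma$ be generated by those lifts of elements of $C_j$ that fix a point of $V$. It acts through the summand $W_j$ only, and its linear part is $C_j$. It is normalized by $\Lambda$, so it contains the translations by $(1-c)\Lambda$ for $c\in C_j$. Its translation subgroup $\Lambda_j$ is therefore a lattice in $W_j$. With a suitable origin we have $\Gamma_j=\Lambda_j\rtimes C_j$, and Lemma \ref{lem:og}(2) gives $W_j/\Gamma_j\cong Y_{p_j}$ with $p_j=|C_j|$.

The group
\[
\Gamma'=(\Lambda\cap V_0)\times\Gamma_1\times\cdots\times\Gamma_k
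\]
is normal and of finite index in $\Gamma$. By admissibility and Proposition \ref{prp:main} it contains every isotropy group of $\Gamma$. Hence $\Gamma/\Gamma'$ acts freely on $V/\Gamma'=B\times Y_{p_1}\times\cdots\times Y_{p_k}$, where $B=V_0/(\Lambda\cap V_0)$. The quotient is $V/\Gamma=A/G$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Since $K_X$ is trivial, so is its pushforward $K_{A/G}$, and the resolution is crepant. By \cite[Thm.~7.8]{Ko} the space $A/G$ is simply connected. So the covering in Theorem A is trivial and $B$ is a point. Then $X$ is bimeromorphic to $\prod X_{p_j}$, and it carries a nonzero holomorphic $3$-form. If $X$ is a Calabi--Yau manifold, this forces $\dim X=3$.
\end{proof}

\section{When is the second Chern class positive?}

We combine Corollary B with the following characterization of torus quotients \cite[Thm.~1.17]{GKP}. It extends the three-dimensional result of \cite{SW}.

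\begin{thm}[Greb--Kebekus--Peternell]\label{thm:gkp}
Let $Y$ be a projective klt variety of dimension $n$ that is smooth in codimension two and has numerically trivial canonical class. Suppose that $c_2(Y)\cdot H^{n-2}=0$ for an ample divisor $H$. Then $Y$ is the quotient of an abelian variety by a finite group acting freely in codimension two.
\end{thm}

The reduction to this theorem is the argument of \cite{SW}, which we recall.

\begin{proof}[Proof of Corollary C]
By the basepoint-free theorem, a multiple of $D$ is the pullback of a very ample divisor $H$ under a birational morphism $f\colon X\to Y$ onto a normal projective variety. The morphism is crepant, and $Y$ has Gorenstein canonical singularities and trivial canonical class. Outside a subset of codimension three, the singularities of $Y$ are products of Du Val singularities with a smooth space.

Let $S$ be the intersection of $n-2$ general members of $|H|$. Then $f^{-1}(S)\to S$ is the minimal resolution of the Du Val singularities of $S$. Comparing the normal bundle sequences of the two surfaces, we obtain
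\[
c_2(X)\cdot(f^*H)^{n-2}=\hat c_2(Y)\cdot H^{n-2}+\sum_{y\in\operatorname{Sing}S}\Bigl(e_y-\frac1{|G_y|}\Bigr).
\]
Here $\hat c_2$ is the orbifold Chern class, $e_y\geq2$ is the Euler number of the fibre over $y$, and $G_y$ is the local fundamental group.

The tangent sheaf of $Y$ is semistable \cite{Gu}. By the Mehta--Ramanathan theorem, so is its restriction to $S$, after replacing $H$ by a multiple. The orbifold Bogomolov inequality \cite[Lem.~2.5]{Ka} then gives $\hat c_2(Y)\cdot H^{n-2}\geq0$.

So if $c_2(X)\cdot D^{n-2}\leq0$, then $Y$ is smooth in codimension two and $c_2(Y)\cdot H^{n-2}=0$. By Theorem \ref{thm:gkp} and Corollary B this implies $n=3$.
\end{proof}

\end{document}
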